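\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\m{\mathfrak m}
\def\mSym{{\mathfrak m}{\rm Sym}}
\def\mQSym{{\mathfrak m}{\rm QSym}}
\def\Sym{{\rm Sym}}
\def\QSym{{\rm QSym}}
\def\K{\tilde K}
\def\tL{\tilde L}
\def\C{\mathcal C}
\def\W{\mathcal W}
\def\Inc{\operatorname{Inc}}
\def\Weak{\operatorname{Weak}}
\def\red{\operatorname{red}}
\def\row{\operatorname{row}}
\def\Prob{\operatorname{Prob}}
\def\Ent{\operatorname{Ent}}
\def\eps{\varepsilon}

\begin{document}

\title{Increasing tableaux and the boundary of $K$-theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

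\begin{abstract}
We develop the asymptotic theory of the $K$-theoretic Hopf algebras
$\mSym$ and $\mQSym$ of Lam and Pylyavskyy. The main result is a
$K$-theoretic Vershik--Kerov theorem: we determine exactly when the
small entries of a uniformly random increasing tableau have a limit
law, and we express the limit through stable Grothendieck polynomials.
We also classify the central measures on increasing tableaux and on
multi-permutations, find all positive specializations of the
multi-fundamental quasisymmetric functions, and prove an asymptotic
hook-content formula for increasing tableaux. The proofs rest on an
entropy estimate for $P$-partitions.
\end{abstract}

\maketitle

\section{Introduction}
The Hopf algebras $\Sym$ and $\QSym$ have a well understood asymptotic
theory. Edrei \cite{E} and Thoma \cite{Th} classified the Schur
positive specializations of $\Sym$. Vershik and Kerov \cite{VK} showed
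that these govern the small entries of a large random standard tableau,
the parameters being the rescaled row and column lengths. For $\QSym$
tableaux are replaced by permutations with a given descent set. The
classification is then due to Gnedin and Olshanski \cite{GO}, and the
limit theorem to Tarrago \cite{Ta}.

Building on Buch's work \cite{B} on Grassmannians, Lam and Pylyavskyy
\cite{LP} introduced $K$-theoretic analogues of both algebras:
\[
\begin{array}{lll|lll}
\Sym & s_\lambda & \text{standard tableaux} &
\mSym & \K_\lambda & \text{increasing tableaux}\\
\QSym & L_\alpha & \text{permutations} &
\mQSym & \tL_\alpha & \text{$\m$-permutations.}
\end{array}
\]
Here $\K_\lambda$ is the generating function of set-valued tableaux,
that is, the stable Grothendieck polynomial with its signs removed, and
$\tL_\alpha$ is the multi-fundamental quasisymmetric function. In this
paper we prove the classification and the limit theorem for both
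algebras on the right. Vershik and Kerov relied on the characters of
symmetric groups. For increasing tableaux no character theory is
available, and there is no product formula for their number. We now
describe the results in more detail.

\subsection{$\mSym$}
An {\it increasing tableau} has strictly increasing rows and columns.
Let $\Inc(\lambda,N)$ be the set of those with shape $\lambda$ and
entries in $[N]$. It is non-empty if and only if $\lambda$ lies in the
staircase $\delta_N=(N,\ldots,2,1)$. Write $T_{\le k}$ for the
subtableau of entries at most $k$. If $T$ is uniform in
$\Inc(\lambda,N)$ and $U\in\Inc(\mu,k)$, then
\[
\varphi_{\lambda,N}(k,\mu)=\Prob(T_{\le k}=U)
\]
does not depend on the choice of $U$.

Let $\Omega$ be the set of triples $\omega=(a,b,\ell)$ with
$\ell<\infty$ and
\[
1\ge a_1\ge a_2\ge\cdots\ge0,\qquad 1\ge b_1\ge b_2\ge\cdots\ge0,\qquad
\gamma:=\ell-\sum a_i-\sum b_j\ge0 .
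\]
Let $\lambda=\lambda(N)\subset\delta_N$, where $N$ runs over an
infinite set of integers. We write $(\lambda,N)\to\omega$ if
$\lambda_i/N\to a_i$, $\lambda'_j/N\to b_j$ and $|\lambda|/N\to\ell$,
and $(\lambda,N)\to\infty$ if $|\lambda|/N\to\infty$. When $a_1,b_1<1$,
define a number $\eps$ and a specialization $\rho_\omega$ of $\Sym$ by
\begin{equation}\label{eq:rho}
\eps=e^{-\gamma}\prod_i(1-a_i)(1-b_i),\qquad
\sum_m\rho_\omega(h_m)y^m=e^{\gamma y}\prod_i\frac{1+b_iy}{1-\xi_iy},
\end{equation}
where $\xi_i=a_i/(1-a_i)$. A specialization is applied to a series by
summing over its homogeneous components.

\begin{theorem}\label{thm:main}
The numbers $\varphi_{\lambda,N}(k,\mu)$ converge for all $k$ and all
$\mu\subset\delta_k$ if and only if $(\lambda,N)$ converges to some
$\omega\in\Omega\cup\{\infty\}$. The limit $\varphi_\omega$ depends only
on $\omega$, and it determines $\omega$. It is given as follows.
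\begin{enumerate}
\item If $a_1,b_1<1$, then
$\varphi_\omega(k,\mu)=\eps^k\rho_\omega(\K_\mu)$.
\item If $a_1=1$ and $k\ge1$, then $\varphi_\omega(k,\mu)=0$ unless
$\mu_1=k$. In that case it equals
$\varphi_{\bar\omega}(k-1,(\mu_2,\mu_3,\ldots))$, where
$\bar\omega=((a_2,a_3,\ldots),b,\ell-1)$. The transposed statement holds
if $b_1=1$.
\item $\varphi_\infty(k,\mu)$ is $1$ for $\mu=\delta_k$ and $0$
otherwise.
\end{enumerate}
\end{theorem}

Consider a random increasing tableau $T$ of straight, possibly infinite
shape. Its law is {\it central} if for each $k$ the probability that
$T_{\le k}=U$, for $U\in\Inc(\mu,k)$, depends only on $k$ and $\mu$. By
Theorem~\ref{thm:main}, each $\varphi_\omega$ defines a central measure
$P_\omega$.

\begin{theorem}\label{thm:thoma}
Every central measure on increasing tableaux is a unique mixture of the
measures $P_\omega$, $\omega\in\Omega\cup\{\infty\}$. Under $P_\omega$
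the shape $\lambda(N)$ of $T_{\le N}$ satisfies $(\lambda,N)\to\omega$
almost surely.
\end{theorem}

The proof also supplies a substitute for the missing product formula.
Let $h(i,j)$ denote the hook length of the box $(i,j)$.

\begin{theorem}\label{thm:hook}
If $\lambda\subset\delta_N$ and $|\lambda|=O(N)$, then
\[
|\Inc(\lambda,N)|=e^{o(N)}\prod_{(i,j)\in\lambda}\frac{N-|i-j|}{h(i,j)} .
\]
\end{theorem}

The closest earlier result is due to Yeliussizov \cite{Y}, who used the
Edrei--Thoma theorem to classify the specializations that are
non-negative on all $\K_\mu$. These are the $\rho_\omega$ of case (1).
A shifted analogue was obtained by Marberg \cite{M}. What is new here
is the limit theorem, together with the boundary points in cases (2)
and (3). Our proof uses neither \cite{Y} nor the Edrei--Thoma theorem.

\subsection{$\mQSym$}
Let $\W_k$ be the set of words in the alphabet $[k]$ with no two
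adjacent letters equal. Up to relabeling, these are the
$\m$-permutations of \cite{LP}. The {\it reduction} $\red(v)$ of a word
$v$ replaces each maximal string of equal letters by one letter. The
{\it window} $v|_{(t,t+k]}\in\W_k$ is obtained by keeping the letters in
$(t,t+k]$, subtracting $t$, and reducing. We write $\C(u)$ for the
descent composition of $u$, and put
$\Inc(\alpha,N)=\{w\in\W_N\mid\C(w)=\alpha\}$.

\begin{definition}
A {\it paintbox} $\Pi$ of length $\ell\ge0$ is a family of disjoint open
subintervals of $(0,\ell)$, called {\it blocks}. Each block has length
at most $1$ and is marked {\it up} or {\it down}.

Each letter $1,2,\ldots$ independently makes the following choices. It
joins each block with probability equal to the length of that block,
independently. It also places copies of itself at the points of a
Poisson process of rate one outside the blocks. Read the letters at
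most $k$ from left to right, increasingly within up blocks and
decreasingly within down blocks, and reduce. This gives a random word
$w_k\in\W_k$. Its law is denoted $P_\Pi^k$, and the law of
$(w_k)_{k\ge1}$ is denoted $P_\Pi$.
\end{definition}

This is a set-valued version of the oriented paintboxes of \cite{GO}, in
which every letter chooses exactly one point.

Suppose $|\alpha|=n$ and $\Inc(\alpha,N)\neq\emptyset$. A {\it run} of
a word with composition $\alpha$ is a maximal monotone factor;
consecutive runs share an endpoint. Let $\Pi(\alpha,N)$ be the paintbox
of length $n/N$ which has the block $(i/N,(j-1)/N)$ for each run
occupying positions $i,\ldots,j$ with $j>i+1$. The block is marked up
if the run increases, and down otherwise.

\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ with the following property. If $w$
is uniform in $\Inc(\alpha,N)$, where $N\ge2$ and $1\le k\le N$, then
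the total variation distance between the law of $w|_{(0,k]}$ and
$P^k_{\Pi(\alpha,N)}$ is at most
\[
Ck\Big(1+\frac{|\alpha|}{N}\Big)^{1/2}\Big(\frac{\log N}{N}\Big)^{1/4}.
\]
\end{theorem}

A {\it central measure on words} is the law of a random sequence
$w_k\in\W_k$ with $w_{k+1}|_{(0,k]}=w_k$, such that $\Prob(w_k=u)$
depends only on $k$ and $\C(u)$. A {\it positive specialization} of
$\mQSym$ assigns to each $\tL_\alpha$ a number in $[0,\infty)$, with
$1\mapsto1$, so that the (infinite) expansion of every product
$\tL_\alpha\tL_\beta$ becomes a true identity.

\begin{theorem}\label{thm:words}
\begin{enumerate}
\item Let $w$ be uniform in $\Inc(\alpha(N),N)$. The laws of
$w|_{(0,k]}$ converge to probability measures for all $k$ if and only if
$\Pi(\alpha(N),N)$ converges to a paintbox $\Pi$, in the sense of
Section~\ref{sec:paint}. The limits are then the $P^k_\Pi$.
\item Every central measure on words is a unique mixture of the
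$P_\Pi$. Under $P_\Pi$ one has $\Pi(\C(w_N),N)\to\Pi$ almost surely.
\item The positive specializations of $\mQSym$ are in bijection with the
paintboxes having no block of length $1$. They are given by
$\tL_{\C(u)}\mapsto P^k_\Pi(u)/P^k_\Pi(\emptyset)$ for $u\in\W_k$.
\end{enumerate}
\end{theorem}

\subsection{The method}
Because the two algebras are commutative, the statistics of the first
$k$ letters can be read from any window of $k$ consecutive letters
(Section~\ref{sec:windows}). So it is enough to understand an
{\it average} window. After studying paintboxes in
Section~\ref{sec:paint}, we show in Section~\ref{sec:entropy} that the
average window is determined by a count of tableaux which need only be
correct up to a factor $e^{o(N)}$. Sections~\ref{sec:mSym} and
\ref{sec:mQSym} carry out this count.

\begin{remark}
We obtain no rate of convergence in Theorem~\ref{thm:main}. Nor do we
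make progress on the main open problem of $K$-theoretic Schubert
calculus, a counting rule for the structure constants of complete flag
varieties like the one found in cohomology by Hodges and Yin \cite{HY}.
\end{remark}

\section{Windows of words and tableaux}\label{sec:windows}
Throughout, $z=1+\K_{(1)}=1+\tL_{(1)}=\prod_i(1+x_i)$.

\subsection{Words}
For $u\in\W_k$ we abbreviate $\tL_u=\tL_{\C(u)}$. The definition in
\cite[Section 5]{LP} can be written as
\begin{equation}\label{eq:L}
\tL_u=\sum x_1^{|A_1|}x_2^{|A_2|}\cdots,
\end{equation}
summed over sequences of strictly increasing words, almost all empty,
with $\red(A_1A_2\cdots)=u$. Indeed, one gets a set-valued
$P$-partition of a chain by recording, for each letter of $u$, which
$A_j$ contribute to it. Cutting each $A_j$ according to the size of its
letters gives, for $u\in\W_k$ and $u'\in\W_l$,
\begin{align}
\tL_u\tL_{u'}&=\sum\tL_w\quad\text{over $w\in\W_{k+l}$ with
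$w|_{(0,k]}=u$, $w|_{(k,k+l]}=u'$,}\label{eq:prod}\\
z^{N-k}\tL_u&=\sum\tL_w\quad\text{over $w\in\W_N$ with
$w|_{(t,t+k]}=u$.}\label{eq:z}
\end{align}
Here $0\le t\le N-k$. In particular $z^N=\sum_{w\in\W_N}\tL_w$.
Comparing the coefficients of $\tL_\alpha$ in (\ref{eq:z}) proves the
following.

\begin{lemma}\label{lem:statW}
If $w$ is uniform in $\Inc(\alpha,N)$, the law of $w|_{(t,t+k]}$ is the
same for all $0\le t\le N-k$.
\end{lemma}

\subsection{Tableaux}
By \cite{B} we have finite expansions
$\K_\lambda\K_\mu=\sum_\nu c^\nu_{\lambda\mu}\K_\nu$ with
$c^\nu_{\lambda\mu}\ge0$. The {\it $K$-Knuth equivalence} is the
congruence on words generated by
\[
ii\equiv i,\qquad iji\equiv jij,\qquad jil\equiv jli,\qquad
ilj\equiv lij\qquad(i<j<l).
\]
The row word $\row(T)$ lists the rows of $T$ from bottom to top, each
from left to right. The column word lists the columns from left to
right, each from bottom to top. Let $M_\mu$ be the tableau of shape
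$\mu$ with entry $i+j-1$ in box $(i,j)$, and let $[M_\mu]$ be the
equivalence class of its row word. We use the following results of Buch
and Samuel, which build on the jeu de taquin of Thomas and Yong
\cite{TY}.

\begin{theorem}[{\cite[Sections 3, 5 and 6]{BS}}]\label{thm:BS}
\begin{enumerate}
\item The row and column words of an increasing skew tableau are
equivalent.
\item Every word is equivalent to the row word of an increasing tableau
of straight shape.
\item $M_\mu$ is the only increasing tableau of straight shape with row
word in $[M_\mu]$.
\item $c^\nu_{\lambda\mu}$ is the number of increasing tableaux of shape
$\nu/\lambda$ with row word in $[M_\mu]$.
\end{enumerate}
\end{theorem}

If $\mu\subset\delta_k$, all words in $[M_\mu]$ have their letters in
$[k]$.

\begin{lemma}\label{lem:statT}
Let $T$ be uniform in $\Inc(\lambda,N)$ and let $\mu\subset\delta_k$.
For $0\le t\le N-k$,
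\[
\varphi_{\lambda,N}(k,\mu)=\Prob\big(\row(T)|_{(t,t+k]}\in[M_\mu]\big).
\]
\end{lemma}

\begin{proof}
Iterating Theorem~\ref{thm:BS}(4) for a single box gives
$z^j\K_\kappa=\sum_\nu|\Inc(\nu/\kappa,j)|\,\K_\nu$. Multiply $1$ first
by $z^t$, then by $\K_\mu$, then by $z^{N-t-k}$. The coefficient of
$\K_\lambda$ in the result counts the $T\in\Inc(\lambda,N)$ with
$\row(T)|_{(t,t+k]}\in[M_\mu]$. The product does not depend on $t$. For
$t=0$ the condition says $T_{\le k}=M_\mu$, by Theorem~\ref{thm:BS}(3).
\end{proof}

The next identity is also a consequence of Hecke insertion
\cite{BKSTY}. We give a short derivation.

\begin{lemma}\label{lem:KL}
For $\mu\subset\delta_k$ we have $\K_\mu=\sum_{u\in\W_k\cap[M_\mu]}\tL_u$.
\end{lemma}

\begin{proof}
Fix $m_1,\ldots,m_r\ge0$. Choose $\lambda$ with $r$ parts such that
$\lambda_i-\lambda_{i+1}>m_1+\cdots+m_r$ for $i\le r$, and let
$\nu=\lambda+(m_r,\ldots,m_1)$. No column meets two rows of
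$\nu/\lambda$. By (\ref{eq:L}) and Theorem~\ref{thm:BS}(4), the
coefficient of $x_1^{m_1}\cdots x_r^{m_r}$ in the sum is therefore
$c^\nu_{\lambda\mu}$.

By Buch's rule \cite[Theorem 5.4]{B}, $c^\nu_{\lambda\mu}$ counts the
set-valued tableaux of shape $\mu$ and content $\nu-\lambda$ for which
$\lambda$ remains a partition as the entries are added to it one at a
time, in a prescribed reading order. For our $\lambda$ this condition
is automatic. Since $\K_\mu$ is symmetric, the lemma follows.
\end{proof}

\section{Paintboxes}\label{sec:paint}
We say that $\Pi_s\to\Pi$ if the lengths converge and, for every
$\theta>0$ which is not the length of a block of $\Pi$, the blocks
longer than $\theta$ converge. That is, their number and marks are
eventually those for $\Pi$, and their endpoints converge. A diagonal
argument shows that a sequence of paintboxes of bounded length has a
convergent subsequence. The {\it type} $\omega(\Pi)=(a,b,\ell)\in\Omega$
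records the sorted lengths of the up blocks, those of the down blocks,
and the total length. All distances between laws are in total
variation.

\begin{lemma}\label{lem:paint}
Let $\Pi$ have length $\ell$.
\begin{enumerate}
\item Erasing any family of blocks of lengths at most $\theta$ changes
$P^k_\Pi$ by at most $k^2\theta\ell$.
\item If $\Pi_s\to\Pi$, then $P^k_{\Pi_s}\to P^k_\Pi$.
\item A word $u\in\W_k$ of length $s\ge1$ is a subsequence of $w_k$ with
probability at least $1-se^{1-\ell/s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an interval of length $p\le1/k$ which is either a block or free
of blocks. It contributes the empty word with probability at least
$1-kp$, and each one-letter word with probability at least $p(1-kp)$.
So the two versions can be coupled to differ with probability at most
$k^2p^2$. This bound is trivial for $p>1/k$. Summing over the erased
blocks gives (1).

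For (2), use (1) to erase the blocks of length at most $\theta$. A fixed
finite number of intervals remains. Changing the length of one of them
by $d$ changes the law by at most $kd$.

For (3) we may assume $\ell\ge s$. Cut $(0,\ell)$, at points outside the
blocks, into $s$ intervals of length at least $\ell/s-1$. The letter
$u_i$ misses the $i$-th interval with probability at most
$e^{1-\ell/s}$.
\end{proof}

\begin{prop}\label{prop:formula}
The measure $P_\Pi$ is central. For $\mu\subset\delta_k$ the probability
$P^k_\Pi([M_\mu])$ depends only on $\omega=\omega(\Pi)$, and it equals
$\eps^k\rho_\omega(\K_\mu)$ if $a_1,b_1<1$.
\end{prop}

\begin{proof}
First suppose that $\Pi$ is tiled by finitely many blocks, all shorter
than $1$. We attach a character $\chi$ of $\QSym$ to each block. For an
up block of length $p$, it is evaluation at the single variable
$p/(1-p)$. For a down block of length $p$, it sends $L_{(1^n)}$ to $p^n$
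and every other $L_\beta$ to $0$.

For $m\ge1$ we have $\tL_{(1^m)}=\sum_n\binom{n-1}{m-1}L_{(1^n)}$, and
$L_{(1^n)}$ occurs in $\tL_\alpha$ only if all parts of $\alpha$ equal
$1$ \cite[Section 5.5]{LP}. So for both marks $\chi(\tL_u)$ equals
$(p/(1-p))^m$ if $u$ has $m$ letters and is monotone in the direction of
the block, and is $0$ otherwise. Hence the block contributes the word
$u$ with probability $(1-p)^k\chi(\tL_u)$.

The coproduct of $\tL_u$ is $\sum\tL_{u'}\otimes\tL_{u''}$, summed over
$u',u''\in\W_k$ with $\red(u'u'')=u$. This is the cuut coproduct of
\cite[Section 5.4]{LP}. It follows that
$P^k_\Pi(u)=\eps^k\chi_\Pi(\tL_u)$, where $\chi_\Pi$ is the convolution
of the characters of the blocks, taken from left to right. So $P_\Pi$ is
central. Convolution multiplies the series $\sum\chi(h_m)y^m$, so
$\chi_\Pi$ restricts to $\rho_\omega$ on $\Sym$. The formula now follows
from Lemma~\ref{lem:KL}.

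Next let $\Pi$ be any paintbox with $a_1,b_1<1$. For $s\ge2$, form
$\Pi_s$ by keeping the blocks longer than $1/s$ and tiling the rest by
finitely many up blocks of length at most $1/s$. Then $\Pi_s\to\Pi$.
The values of $\rho_\omega$ on power sums are
\[
\rho_\omega(p_1)=\ell+\sum_i\frac{a_i^2}{1-a_i},\qquad
\rho_\omega(p_d)=\sum_i\xi_i^d-\sum_j(-b_j)^d\quad(d\ge2).
\]
Thus $\chi_{\Pi_s}\to\rho_\omega$ on each homogeneous component of
$\K_\mu$. Both $\K_\mu$ and $z^k-\K_\mu$ are sums of functions $L_\beta$,
on which $\chi_{\Pi_s}$ is non-negative. Fix $y>1$ with $yb_1<1$. The
value of $\chi_{\Pi_s}$ on the degree $d$ part of $\K_\mu$ then lies
between $0$ and
\[
y^{-d}\prod_i\Big(\frac{1+y\xi_i}{1-yb_i}\Big)^k ,
\]
computed with the parameters of $\Pi_s$. The product is bounded in $s$.
Dominated convergence and Lemma~\ref{lem:paint}(2) give the proposition
for $\Pi$.

Finally, any $\Pi$ is the limit of its dilations by factors
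$\theta\uparrow1$. These have all blocks shorter than $1$, and their
types depend only on $\omega(\Pi)$ and $\theta$.
\end{proof}

From now on we {\it define} $\varphi_\omega(k,\mu)=P^k_\Pi([M_\mu])$,
where $\Pi$ has type $\omega\in\Omega$. We define $\varphi_\infty$ as in
Theorem~\ref{thm:main}(3).

\begin{lemma}\label{lem:infty}
As $\ell\to\infty$ we have $\varphi_\omega(k,\mu)\to\varphi_\infty(k,\mu)$,
uniformly in $a$ and $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:paint}(3), with probability tending to $1$ the word
$w_k$ contains as a subsequence a minimal-length word for the longest
element $w_0\in S_{k+1}$. Its product in the $0$-Hecke monoid is then
$w_0$. The $K$-Knuth relations hold in this monoid. So a tableau
provided by Theorem~\ref{thm:BS}(2) has at least $\binom{k+1}{2}$ boxes
and entries in $[k]$, and must be $M_{\delta_k}$. Thus
$\varphi_\omega(k,\delta_k)\to1$. The classes $[M_\mu]$ are disjoint, so
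the other values tend to $0$.
\end{proof}

\begin{lemma}\label{lem:mult}
For all $\omega\in\Omega\cup\{\infty\}$ and $\mu\subset\delta_k$,
\[
\varphi_\omega(k,\mu)^2=\sum_\nu c^\nu_{\mu\mu}\,\varphi_\omega(2k,\nu).
\]
\end{lemma}

\begin{proof}
Since $\K_\mu$ occurs in $z^k$, every $\K_\nu$ occurring in $\K_\mu^2$
occurs in $z^{2k}$. So the sum involves only $\nu\subset\delta_{2k}$. For
$a_1,b_1<1$ the identity holds because $\rho_\omega$ is multiplicative.
The other cases follow by taking limits.
\end{proof}

\section{An entropy estimate for $P$-partitions}\label{sec:entropy}
For a finite poset $P$, let $\Inc(P,N)$ and $\Weak(P,N)$ be the sets of
strictly and weakly order-preserving maps $P\to[N]$. Let $e(P)$ be the
number of linear extensions. The {\it height} of $P$ is the largest size
of a chain. The following bounds are standard.

\begin{lemma}\label{lem:vol}
Let $P$ have $n$ elements and height at most $H$. At most
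$e(P)/\prod_i m_i!$ maps in $\Inc(P,N)$ take each value $i$ exactly
$m_i$ times. Moreover,
\[
|\Inc(P,N)|\le e(P)\frac{N^n}{n!}\le|\Weak(P,N)|\le|\Inc(P,N+H-1)| .
\]
\end{lemma}

\begin{proof}
Cutting a linear extension into consecutive pieces of sizes
$m_1,\ldots,m_N$ gives a weakly order-preserving map. Each map arises
from at most $\prod m_i!$ linear extensions, and each strict map from
exactly that many. This proves the first claim. Summing over $(m_i)$
gives the first two inequalities. For the last, add to the value at $x$
the largest size of a chain strictly below $x$.
\end{proof}

Now list the $n\ge1$ elements of $P$ in some order, so that every
$T\in\Inc(P,N)$ becomes a word. Suppose the list is divided into
non-empty consecutive {\it segments} $P_1,\ldots,P_m$, regarded as
induced subposets, of sizes $n_1,\ldots,n_m$. Each segment is declared
to be of one of three kinds:
\begin{enumerate}
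\item {\it up}: a chain listed in increasing order;
\item {\it down}: a chain listed in decreasing order;
\item {\it flat}: a poset of height at most $H$, listed in any order.
\end{enumerate}
Divide $(0,n/N)$ into consecutive intervals of lengths $n_j/N$. Let
$\Pi$ be the paintbox whose blocks are the intervals of the up and down
segments, with those marks. Put
\[
F=\prod_{P_j\text{ up or down}}\binom N{n_j}\
\prod_{P_j\text{ flat}}e(P_j)\frac{N^{n_j}}{n_j!} .
\]
By Lemma~\ref{lem:vol}, $|\Inc(P,N)|\le F$. The next proposition says
that when this bound is nearly attained, an average window looks like a
sample from $\Pi$. The use of relative entropy to control marginals
follows Csisz\'ar \cite{Cs}.

\begin{prop}\label{prop:entropy}
Let $T$ be a random element of $\Inc(P,N)$ which takes each value with
probability at most $e^\Delta/F$. Let $1\le k\le N$, and let $t$ be
uniform in $\{0,\ldots,\lfloor N/k\rfloor-1\}$ and independent of $T$.
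Then the distance between the law of $T|_{(tk,tk+k]}$ and $P^k_\Pi$ is
at most
\[
\Big(\frac kN\Big(2\Delta+\frac{kHn}{N}+m\log 3n\Big)\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $J=\lceil N/k\rceil$ and $W_t=(tk,tk+k]\cap[N]$ for $0\le t<J$. Let
$Y_{tj}$ be the unreduced subword of $T$ formed by the entries on $P_j$
which lie in $W_t$. We compare the array $Y=(Y_{tj})$ with an array
$Y^*$ of independent words, defined as follows.

If $P_j$ is up or down, then $Y^*_{tj}$ contains each letter of $W_t$
independently with probability $n_j/N$, in increasing or decreasing
order respectively. If $P_j$ is flat, then the length of $Y^*_{tj}$ is
Poisson with mean $|W_t|n_j/N$, and its letters are independent and
uniform in $W_t$. When $|W_t|=k$, the word $Y^*_{t1}\cdots Y^*_{tm}$,
shifted and reduced, has law $P^k_\Pi$.

Let $S$ consist of the words $Y_{tj}$ for the up and down segments, and
of the lengths $s_{tj}$ of $Y_{tj}$ for the flat segments. Define $S^*$
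in the same way from $Y^*$. Given $S^*$, the array $Y^*$ is uniform on a
set of size at most $k^{n'}$, where $n'$ is the total size of the flat
segments. Write $D$ for relative entropy and $\Ent$ for Shannon entropy.
The chain rule gives
\begin{equation}\label{eq:chain}
D(Y\|Y^*)\le D(S\|S^*)+n'\log k-\Ent(Y\mid S).
\end{equation}

We first bound $D(S\|S^*)$. A value $\sigma$ of $S$ determines $T$ on the
up and down segments. By Lemma~\ref{lem:vol} and the multinomial
theorem, it leaves at most $e(P_j)\prod_t|W_t|^{s_{tj}}/s_{tj}!$
possibilities on a flat segment $P_j$. Hence
\begin{align*}
\Prob(S=\sigma)&\le e^\Delta\prod_{\text{up or down}}\binom N{n_j}^{-1}
\prod_{\text{flat}}\Big(n_j!\prod_t\frac{(|W_t|/N)^{s_{tj}}}{s_{tj}!}\Big)\\
&=e^\Delta\Prob(S^*=\sigma\mid E),
\end{align*}
where $E$ is the event that for each $j$ the words $Y^*_{tj}$ have total
length $n_j$.

The function $g(x)=x!\,e^x/x^x$ increases on the non-negative integers,
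and $g(x)\le e\sqrt x$ for $x\ge1$. The $j$-th condition in $E$ has
probability $1/g(n_j)$ if $P_j$ is flat, and $g(N)/(g(n_j)g(N-n_j))$
otherwise. So $\Prob(E)\ge(3n)^{-m}$, and
\begin{equation}\label{eq:sizes}
D(S\|S^*)\le\Delta+m\log3n .
\end{equation}

We next bound $\Ent(Y\mid S)$. Let $Z$ record the values of $T$ on the
up and down segments and, for each $x$ in a flat segment, the index $t$
with $T(x)\in W_t$. Then $Z$ determines $S$, and the pair $(Y,Z)$
determines $T$. Therefore
\[
\Ent(Y\mid S)\ge\Ent(Y\mid Z)=\Ent(T)-\Ent(Z).
\]
By assumption $\Ent(T)\ge\log F-\Delta$. On a flat segment, $Z$ is a
weakly order-preserving map to a chain of size $J$. By
Lemma~\ref{lem:vol}, $Z$ takes at most $F\cdot((J+H-1)/N)^{n'}$ values.
Since $k(J-1)<N$, we obtain
\begin{equation}\label{eq:patterns}
n'\log k-\Ent(Y\mid S)\le\Delta+n'\log\frac{k(J+H-1)}N
\le\Delta+\frac{kHn}N .
\end{equation}

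By (\ref{eq:chain})--(\ref{eq:patterns}),
$D(Y\|Y^*)\le2\Delta+kHn/N+m\log3n$. The rows $Y^*_t=(Y^*_{tj})_j$ are
independent, so $\sum_tD(Y_t\|Y^*_t)\le D(Y\|Y^*)$. Relative entropy is
convex and does not increase under maps. So the law of the random window
has relative entropy at most $D(Y\|Y^*)/\lfloor N/k\rfloor$ with respect
to $P^k_\Pi$. Pinsker's inequality and $\lfloor N/k\rfloor\ge N/2k$
finish the proof.
\end{proof}

\section{The boundary of $\mSym$}\label{sec:mSym}

\subsection{Cutting a Young diagram}\label{sec:cut}
Suppose $(\lambda,N)\to\omega=(a,b,\ell)\in\Omega$. For $r\ge1$ put
$\eta_r=a_{r+1}+b_{r+1}+r^{-2}$. We consider only $r$ so large that
$\eta_r<1/4$, and put
\[
\Delta_r=2r\eta_r\log(2e/\eta_r)-\ell\log(1-3\eta_r).
\]
The sum $\sum\eta_r$ converges and $\sum1/(r\log r)$ diverges, so
$\liminf r\eta_r\log r=0$. Since $\log(1/\eta_r)\le2\log r$, it follows
that
\begin{equation}\label{eq:liminf}
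\liminf_{r\to\infty}\Delta_r=0 .
\end{equation}

Fix $r$ and let $s=\lceil\eta_rN\rceil$. For large $N$ we have $s\ge r$
and $s\ge\lambda_{r+1}+\lambda'_{r+1}$. We list the boxes of $\lambda$ in
the following segments, omitting those which are empty.
\begin{enumerate}
\item For $j=1,\ldots,r$, the part of column $j$ below row $r$, from
bottom to top. These segments are down.
\item The {\it core} $\kappa=\{(i,j)\in\lambda\mid i,j>r\}$, in row
reading order. It is flat, with height at most $H=s$.
\item The rows $r,\ldots,1$, each from left to right. These are up.
\end{enumerate}
Let $F$ be the corresponding product from Section~\ref{sec:entropy}.

\begin{lemma}\label{lem:count}
$\displaystyle\limsup_{N\to\infty}\frac1N\log\frac{F}{|\Inc(\lambda,N)|}
\le\Delta_r$.
\end{lemma}

\begin{proof}
We construct many tableaux. Put $T(i,j)=i+j-1$ in every box with
$\min(i,j)\le r$ and $\max(i,j)\le s$. The remaining boxes form the core,
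an arm ($i\le r$, $j>s$) and a leg ($j\le r$, $i>s$). No two of these
regions are adjacent, so we may fill them independently. Let $d=s+r-1$
and $M=N-d$.

Fill the core with entries greater than $d$. By Lemma~\ref{lem:vol} this
can be done in at least $e(\kappa)(N-3s)^{|\kappa|}/|\kappa|!$ ways.

For the arm, let $\nu_i=\min(\max(\lambda_i-s,0),M)$ for $i\le r$. Take a
filling $U$ of $\nu$ by $[M]$ which increases strictly along rows and
weakly down columns. If $\lambda_i-s>M$, then row $i$ of $U$ is
$1,\ldots,M$, and we extend it by $U(i,j)=j$. Put
$T(i,s+j)=U(i,j)+s+i-1$. This is increasing and is compatible with the
entries already placed. Its entries are at most $N$; in the extended
boxes this holds because $\lambda\subset\delta_N$. By the hook-content
formula \cite[Corollary 7.21.4]{EC2}, the number of choices of $U$ is
\[
\prod_{(i,j)\in\nu}\frac{M+i-j}{h_\nu(i,j)}
\ge\prod_{i=1}^rN^{-r}\binom M{\nu_i},
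\]
since the hook lengths in row $i$ of $\nu$ have product at most
$\nu_i!\binom{\nu_i+r-1}{r-1}$.

If $0\le x'\le x$, $0\le y'\le y$, $x+y=N$ and $x'+y'=M$, then
\[
\binom Nx\Big/\binom M{x'}\le\frac{N!}{M!\,(x-x')!\,(y-y')!}
\le2^d\binom Nd\le(2eN/d)^d .
\]
This applies to $x=\lambda_i$ and $x'=\nu_i$. The leg is filled by the
transposed construction, and the same inequality applies to it with
$x=\max(\lambda'_j-r,0)$. Altogether,
\[
\frac F{|\Inc(\lambda,N)|}\le\big(N^r(2eN/d)^d\big)^{2r}
\Big(1-\frac{3s}N\Big)^{-|\lambda|}.
\]
Since $d/N$ and $s/N$ tend to $\eta_r$, the lemma follows.
\end{proof}

\subsection{The limit theorem}

\begin{prop}\label{prop:conv}
If $(\lambda,N)\to\omega\in\Omega\cup\{\infty\}$, then
$\varphi_{\lambda,N}(k,\mu)\to\varphi_\omega(k,\mu)$.
\end{prop}

\begin{proof}
First let $\omega\in\Omega$. We may assume that $\lambda$ is non-empty.
The entries of $T$ in a window form an increasing skew tableau. Reading
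them in the order of Section~\ref{sec:cut} gives a word equivalent to
their row word. To see this, apply Theorem~\ref{thm:BS}(1) to the part
below row $r$, and then to the part in the core.

By Lemma~\ref{lem:statT}, $\varphi_{\lambda,N}(k,\mu)$ is thus the
probability that the random window of Proposition~\ref{prop:entropy}
lies in $[M_\mu]$. As $N\to\infty$, the paintbox of that proposition
converges to one of type
$\omega_r=((a_1,\ldots,a_r),(b_1,\ldots,b_r),\ell)$.
Lemmas~\ref{lem:count} and \ref{lem:paint}(2) give
\[
\limsup_{N\to\infty}|\varphi_{\lambda,N}(k,\mu)-\varphi_{\omega_r}(k,\mu)|
\le\big(2k\Delta_r+k^2\eta_r\ell\big)^{1/2}.
\]
By Lemma~\ref{lem:paint}(1),
$|\varphi_{\omega_r}(k,\mu)-\varphi_\omega(k,\mu)|\le k^2\eta_r\ell$. Now
use (\ref{eq:liminf}).

Next let $\omega=\infty$. It suffices to show that
$\varphi_{\lambda,N}(k,\delta_k)\to1$. Fix an integer $\ell>2k$ and
choose a partition $\lambda^-\subset\lambda$ with $\ell N$ boxes. Its
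rows and columns have length at most $N$, so it contains $\delta_k$.

The set $\Inc(\lambda^-,N)$ is a distributive lattice under entrywise
comparison. The number of extensions of a tableau to $\Inc(\lambda,N)$
is a decreasing function on this lattice. So is the indicator of the
event $T_{\le k}=M_{\delta_k}$. The FKG inequality \cite{FKG} says that
two such functions are non-negatively correlated under the uniform
measure. Hence
\[
\varphi_{\lambda,N}(k,\delta_k)\ge\varphi_{\lambda^-,N}(k,\delta_k).
\]
By the first part and a diagonal argument, every limit point of the
right side is $\varphi_{\omega'}(k,\delta_k)$ for some $\omega'\in\Omega$
with last coordinate $\ell$. Let $\ell\to\infty$ and apply
Lemma~\ref{lem:infty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $\omega\in\Omega$ is a limit of diagrams. With
$r=\lfloor N^{1/4}\rfloor$, take the union of the diagram with rows
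$\lfloor a_i(N-r)\rfloor$ for $i\le r$, the diagram with columns
$\lfloor b_j(N-r)\rfloor$ for $j\le r$, and the square of side
$\lfloor\sqrt{\gamma N}\rfloor$.

Statement (1) is Proposition~\ref{prop:formula}, and (3) holds by
definition. If $\lambda_1=N$, then the first row of every tableau in
$\Inc(\lambda,N)$ is $1,\ldots,N$. Deleting it and subtracting $1$ is a
bijection onto $\Inc((\lambda_2,\lambda_3,\ldots),N-1)$. Letting the
smaller diagram tend to $\bar\omega$ and applying
Proposition~\ref{prop:conv} proves (2).

We show that $\varphi_\omega$ determines $\omega$. Let $\omega\in\Omega$
have exactly $i_0$ of the $a_i$ and $j_0$ of the $b_j$ equal to $1$.
Remove these parameters, and subtract $i_0+j_0$ from $\ell$, to obtain
$\omega'$. By (2), under $P_\omega$ every box with $i\le i_0$ or
$j\le j_0$ almost surely contains $i+j-1$. The other entries, decreased
by $i_0+j_0$, form a tableau with law $P_{\omega'}$. With probability
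$\varphi_{\omega'}(1,\emptyset)>0$, none of these other boxes contains
$i+j-1$. Thus $\varphi_\omega\neq\varphi_\infty$, and $\varphi_\omega$
determines $i_0$, $j_0$ and $\varphi_{\omega'}$.

We may therefore assume $a_1,b_1<1$. Then $\varphi_\omega$ determines
$\eps=\varphi_\omega(1,\emptyset)$, and hence all $\rho_\omega(\K_\mu)$.
From $\K_{(m)}=\sum_{j\ge0}s_{(m,1^j)}$ (see \cite{Len}) and the Pieri
rule we get $zh_m=\K_{(m)}+\K_{(m+1)}$ for $m\ge1$. So the series in
(\ref{eq:rho}) is determined. Its poles, zeros and linear coefficient
determine $\omega$.

Finally, every sequence $(\lambda,N)$ has a subsequence converging in
$\Omega\cup\{\infty\}$. If $\varphi_{\lambda,N}$ converges, then all such
limits have the same $\varphi_\omega$ by Proposition~\ref{prop:conv}, so
they coincide.
\end{proof}

\begin{example}
Let $\lambda$ be a hook with a row of length $aN+o(N)$ and a column of
length $bN+o(N)$. The paintbox is a down block of length $b$ followed by
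an up block of length $a$. The word $w_2$ lies in $[M_{(2,1)}]$ exactly
when the letter $2$ joins both blocks and the letter $1$ joins at least
one. So $T_{\le2}$ has shape $(2,1)$ with limiting probability
$ab(a+b-ab)$.
\end{example}

\subsection{Central measures}
The next proof follows the ergodic method of \cite{VK}.

\begin{proof}[Proof of Theorem~\ref{thm:thoma}]
Let $T$ have a central law, and let $\lambda(N)$ be the shape of
$T_{\le N}$. Given $\lambda(N),\lambda(N+1),\ldots$, the tableau
$T_{\le N}$ is uniform. Hence $\varphi_{\lambda(N),N}(k,\mu)$ is a bounded
reverse martingale, and it converges almost surely. By
Theorem~\ref{thm:main}, $(\lambda,N)$ converges almost surely to a random
point $\omega'$. Taking expectations, the law of $T$ is the average of
$P_{\omega'}$.

Suppose that the law of $T$ is $P_\omega$. Averaging the identity of
Lemma~\ref{lem:mult} over $\omega'$ shows that $\varphi_{\omega'}(k,\mu)$
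has second moment $\varphi_\omega(k,\mu)^2$. Its mean is
$\varphi_\omega(k,\mu)$, so its variance is zero. Thus $\omega'=\omega$
almost surely. It follows that in any mixture the mixing measure is the
law of $\omega'$, which proves uniqueness.
\end{proof}

\subsection{The asymptotic hook-content formula}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Passing to subsequences, we may assume $(\lambda,N)\to\omega\in\Omega$.
Let $Q$ be the product in the theorem. We compare $Q$ with $F$, one
segment of Section~\ref{sec:cut} at a time.

On an up or down segment with $x$ boxes, the numerators of $Q$ have
product $N(N-1)\cdots(N-x+1)$, up to a factor $N^{O(r)}$. Apart from at
most $r$ boxes, each hook length exceeds the corresponding hook length
of the segment itself by at most $s$. So the hook lengths have product
between $x!$ and $x!\,(2N)^r\binom{N+s}s$, and
$\binom{N+s}s\le(2eN/s)^s$.

On the core, the hook lengths have product $|\kappa|!/e(\kappa)$ by the
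hook length formula, and each numerator lies between $N-s$ and $N$.
Hence $\limsup\frac1N|\log(Q/F)|\le\Delta_r$. Together with
$|\Inc(\lambda,N)|\le F$, Lemma~\ref{lem:count} and (\ref{eq:liminf}),
this proves the theorem.
\end{proof}

\section{The boundary of $\mQSym$}\label{sec:mQSym}

\subsection{Cutting a ribbon}
The set $\Inc(\alpha,N)$ is $\Inc(P,N)$ for the zigzag poset $P$ of
$\alpha$. Theorem~\ref{thm:rate} follows at once from
Lemma~\ref{lem:statW} and the next proposition.

\begin{prop}\label{prop:ribbon}
Let $w$ be a random element of $\Inc(\alpha,N)$ which takes each value
with probability at most $N/|\Inc(\alpha,N)|$, and let $t$ be as in
Proposition~\ref{prop:entropy}. Then the bound of Theorem~\ref{thm:rate}
holds for the law of $w|_{(tk,tk+k]}$.
\end{prop}

\begin{proof}
Let $n=|\alpha|$, $L=1+n/N$ and $B=kL^{1/2}(\log N/N)^{1/4}$. Enlarging
$C$, we may assume that $n\ge1$, that $B\le1$, and that $N$ is large. In
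particular $n\le N^2$.

Put $H=\lceil\sqrt{N\log N}\rceil$, and call a run {\it long} if it has
more than $H$ letters. The number $r$ of long runs is at most $n/H$. The
interior of each long run is an up or down segment. Each endpoint of a
long run is a flat segment by itself. The remaining maximal intervals of
positions are flat segments of height at most $H$. There are at most
$4r+1$ segments.

An endpoint of a long run is a maximal or a minimal element of $P$. Give
it the value $N$ or $1$ accordingly. The other segments can then be
filled independently with values in $\{2,\ldots,N-1\}$. An up or down
segment has size $x\le N-2$, and $\binom Nx\le N^2\binom{N-2}x$. By
Lemma~\ref{lem:vol},
\[
\frac F{|\Inc(\alpha,N)|}\le N^{4r}\Big(1-\frac{H+1}N\Big)^{-n}.
\]
So Proposition~\ref{prop:entropy} applies with $\Delta=O(L\sqrt{N\log N})$,
and its bound is $O(B)$.

The paintbox in that proposition is $\Pi(\alpha,N)$ with some blocks of
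length at most $H/N$ erased. By Lemma~\ref{lem:paint}(1), restoring them
costs at most $k^2LH/N=O(B^2)$.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $w$ be uniform in $\Inc(\alpha,N)$. If $|\alpha|/N\to\infty$ as
$N\to\infty$, then $\Prob(w|_{(0,2]}=u)\to0$ for every $u\in\W_2$.
\end{lemma}

\begin{proof}
Fix a positive integer $\ell$. Runs have at most $N$ letters, so for
large $N$ there is a peak or a valley at some position between $\ell N$
and $(\ell+1)N$. Say it is a peak; the other case is symmetric. Let
$w^-$ be the prefix ending there, and let $\alpha^-$ be its composition.

The number of completions of a prefix depends only on its last letter,
and is largest when that letter is $N$. At least a fraction $1/N$ of the
words in $\Inc(\alpha^-,N)$ end in $N$. So $w^-$ satisfies the hypothesis
of Proposition~\ref{prop:ribbon}.

Let $s$ exceed the length of $u$. By that proposition and
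Lemma~\ref{lem:paint}(3), a random window of $w^-$ with $k=2$ has length
at least $s$ with probability at least $1-se^{1-\ell/s}-o(1)$. The
corresponding window of $w$ is at least as long. Apply
Lemma~\ref{lem:statW} and let $\ell\to\infty$.
\end{proof}

\subsection{Central measures and positive specializations}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
If $\Pi(\alpha,N)\to\Pi$, then the laws of $w|_{(0,k]}$ tend to $P^k_\Pi$,
by Theorem~\ref{thm:rate} and Lemma~\ref{lem:paint}(2). Conversely,
suppose that these laws converge to probability measures $R^k$. By
Lemma~\ref{lem:escape}, $|\alpha|/N$ is bounded. So every subsequence of
$\Pi(\alpha,N)$ has a limit point, and
\begin{equation}\label{eq:limit}
R^k=P^k_{\Pi'}\quad\text{for every limit point $\Pi'$ and every $k$.}
\end{equation}

Now let $(w_k)$ have a central law $P$, and put $\alpha(N)=\C(w_N)$. By
(\ref{eq:z}), the number of extensions of $w_N$ to $\W_{N+1}$ with a
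given composition depends only on $\alpha(N)$. Hence $w_N$ is uniform in
$\Inc(\alpha(N),N)$ given $\alpha(N),\alpha(N+1),\ldots$. By reverse
martingale convergence, the conditional probability of $w_k=u$ has an
almost sure limit $R^k(u)$, with mean $\Prob(w_k=u)$. The sum
$\sum_uR^k(u)$ is at most $1$ and has mean $1$. So almost surely every
$R^k$ is a probability measure, and (\ref{eq:limit}) holds.

For every paintbox the windows $w_{2k}|_{(0,k]}$ and $w_{2k}|_{(k,2k]}$
are independent and identically distributed. So by (\ref{eq:limit}) the
mean of $R^k(u)^2$ is the probability, under $P$, that both windows
equal $u$. If the windows are also independent and identically
distributed under $P$, then $R^k(u)$ has variance zero. In that case,
almost surely,
\begin{equation}\label{eq:ergodic}
P=P_{\Pi'}\quad\text{for every limit point $\Pi'$ of $\Pi(\alpha(N),N)$.}
\end{equation}

Apply this to $P=P_\Pi$. By Proposition~\ref{prop:formula} and
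Theorem~\ref{thm:main}, $\Pi'$ and $\Pi$ have the same type. We show that
they are equal. By the law of large numbers, almost surely the word
$w_N$ has length $\ell N+o(N)$ before reduction, and each block $(x,y)$
of $\Pi$ contributes a monotone factor from position $xN+o(N)$ to
position $yN+o(N)$. Since $\Pi'$ also has length $\ell$, reduction
deletes only $o(N)$ letters along the subsequence defining $\Pi'$. Hence
every block of $\Pi$ lies in a block of $\Pi'$ with the same mark.

The two paintboxes have the same block lengths for each mark. Going
through the blocks in decreasing order of length, we find that each
inclusion is an equality and that $\Pi'$ has no other blocks. Thus
$\Pi(\alpha(N),N)\to\Pi$ almost surely under $P_\Pi$.

In particular $P_\Pi$ determines $\Pi$. So the limit point in
(\ref{eq:limit}) is unique, which proves (1). For a general central $P$,
the paintboxes $\Pi(\alpha(N),N)$ now converge almost surely to a random
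$\Pi'$, and $P$ is the average of $P_{\Pi'}$. Any mixing measure must be
the law of this limit. This proves (2).

Let $\chi$ be a positive specialization, and write
$\chi(z)=1+\chi(\tL_{(1)})$. By (\ref{eq:z}), the formula
$\Prob(w_k=u)=\chi(\tL_u)/\chi(z)^k$ defines a central measure. By
(\ref{eq:prod}) its two windows are independent and identically
distributed, so it equals some $P_\Pi$ by (\ref{eq:ergodic}). Since
$P^1_\Pi(\emptyset)>0$, no block has length $1$.

Conversely, if no block of $\Pi$ has length $1$, then
$P^k_\Pi(\emptyset)=\eps^k>0$. The letters choose independently, so
$P^{k+1}_\Pi(u)=\eps P^k_\Pi(u)$ for $u\in\W_k$. Together with
centrality, this shows that $\eps^{-k}P^k_\Pi(u)$ depends only on
$\C(u)$. By independence these numbers satisfy (\ref{eq:prod}). This
proves (3).
\end{proof}

\begin{problem}
For $|\lambda|=O(N)$, is there a version of Theorem~\ref{thm:main} with
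an error which decays as a power of $N$, as in Theorem~\ref{thm:rate}?
\end{problem}

\begin{thebibliography}{BKSTY}
\bibitem[B]{B} A.~S. Buch, A Littlewood--Richardson rule for the
$K$-theory of Grassmannians, {\it Acta Math.} 189 (2002), 37--78.
\bibitem[BKSTY]{BKSTY} A.~S. Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis
and A.~Yong, Stable Grothendieck polynomials and $K$-theoretic factor
sequences, {\it Math. Ann.} 340 (2008), 359--382.
\bibitem[BS]{BS} A.~S. Buch and M.~J. Samuel, $K$-theory of minuscule
varieties, {\it J. Reine Angew. Math.} 719 (2016), 133--171.
\bibitem[Cs]{Cs} I.~Csisz\'ar, Sanov property, generalized
$I$-projection and a conditional limit theorem, {\it Ann. Probab.} 12
(1984), 768--793.
\bibitem[E]{E} A.~Edrei, On the generating functions of totally positive
sequences II, {\it J. Analyse Math.} 2 (1952), 104--109.
\bibitem[FKG]{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre,
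Correlation inequalities on some partially ordered sets, {\it Comm.
Math. Phys.} 22 (1971), 89--103.
\bibitem[GO]{GO} A.~Gnedin and G.~Olshanski, Coherent permutations with
descent statistic and the boundary problem for the graph of zigzag
diagrams, {\it Int. Math. Res. Not.} (2006), Art. ID 51968.
\bibitem[HY]{HY} R.~Hodges and H.~Yin, The weight of three flags,
arXiv:2612.45309.
\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, Combinatorial Hopf algebras
and $K$-homology of Grassmannians, {\it Int. Math. Res. Not.} (2007),
Art. ID rnm125.
\bibitem[Len]{Len} C.~Lenart, Combinatorial aspects of the $K$-theory of
Grassmannians, {\it Ann. Comb.} 4 (2000), 67--82.
\bibitem[M]{M} E.~Marberg, Positive specializations of $K$-theoretic
Schur $P$- and $Q$-functions, arXiv:2512.23944.
\bibitem[EC2]{EC2} R.~P. Stanley, {\it Enumerative Combinatorics},
Vol.~2, Cambridge University Press, 1999.
\bibitem[Ta]{Ta} P.~Tarrago, Zigzag diagrams and Martin boundary,
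{\it Ann. Probab.} 46 (2018), 2562--2620.
\bibitem[Th]{Th} E.~Thoma, Die unzerlegbaren, positiv-definiten
Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe,
{\it Math. Z.} 85 (1964), 40--61.
\bibitem[TY]{TY} H.~Thomas and A.~Yong, A jeu de taquin theory for
increasing tableaux, with applications to $K$-theoretic Schubert
calculus, {\it Algebra Number Theory} 3 (2009), 121--148.
\bibitem[VK]{VK} A.~M. Vershik and S.~V. Kerov, Asymptotic theory of
characters of the symmetric group, {\it Funct. Anal. Appl.} 15 (1981),
246--255.
\bibitem[Y]{Y} D.~Yeliussizov, Positive specializations of symmetric
Grothendieck polynomials, {\it Adv. Math.} 363 (2020), 107000.
\end{thebibliography}

\end{document}
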